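\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\defin}{\textbf}
\newcommand{\B}{\mathcal B}

\title{The McCuaig--Ota conjecture for line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCuaig and Ota conjectured that, for each $k$, every sufficiently large $3$-connected graph has a connected subgraph with exactly $k$ vertices whose deletion leaves a $2$-connected graph. We prove this for all line graphs, with the explicit threshold $(3k)^{42k}$. Kriesell had proved it for line graphs of $6$-edge-connected graphs. The main step is a theorem on growing a connected set of edges by at most two edges per step on average, with no restriction on the degrees. The constant two is best possible.
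\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple, while multigraphs may have parallel edges. A single vertex is considered $k$-edge-connected for every $k$. A nonempty set $W$ of vertices of a $3$-connected graph $G$ is \defin{contractible} if $G[W]$ is connected and $G-W$ is $2$-connected. We study the following problem from 1994.

\begin{conjecture}[McCuaig and Ota \cite{MO}]\label{conj}
For each $k\ge1$, every sufficiently large $3$-connected graph has a contractible set with exactly $k$ vertices.
\end{conjecture}

The cases $k=2,3,4,5$ are due, respectively, to Tutte \cite{Tutte}, McCuaig and Ota \cite{MO}, Kriesell \cite{K00} and Vlasova \cite{Vlasova}. For general $k$, Kriesell \cite{K01} proved the statement without the requirement that $G[W]$ be connected, and Karpov \cite{Karpov} found a contractible set of size between $k$ and $2k-4$ when $k\ge5$. The full statement is known for some classes of graphs. Kriesell \cite{K00} treated, among others, maximal planar graphs, Halin graphs and line graphs of $6$-edge-connected graphs. Tao \cite{Tao} has recently proved it for cubic graphs. We settle it for all line graphs.

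\begin{theorem}\label{main}
Let $k\ge1$. Every $3$-connected line graph with at least $(3k)^{42k}$ vertices has a contractible set with exactly $k$ vertices.
\end{theorem}

For arbitrary graphs, Conjecture \ref{conj} remains open. The following consequence of Theorem \ref{main} is its analogue for edges.

\begin{corollary}
Every $3$-edge-connected graph with at least $(3k)^{42k}$ edges has a connected subgraph with exactly $k$ edges such that the other edges form a connected graph whose cut edges are all pendant.
\end{corollary}

Theorem \ref{main} rests on two further results, which require some terminology. For a set $X$ of vertices of a multigraph $J$, let $\delta_J(X)$ be the set of edges with exactly one end in $X$, and let $d_J(X)=|\delta_J(X)|$. A set of edges is \defin{connected} if it forms a connected graph. A connected graph $H$ is \defin{essentially $3$-edge-connected} if $d_H(X)\ge3$ whenever both $H[X]$ and $H-X$ have an edge. Every $3$-connected line graph has the form $L(H)$ for such an $H$. \emph{Throughout, $H$ is essentially $3$-edge-connected and has at least six edges.}

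A \defin{branch vertex} is a vertex of degree at least $3$ in $H$. A \defin{pendant edge} is an edge of $H$ incident with a leaf. Let $H^\circ$ be obtained from $H$ by deleting its leaves.

An \defin{arm} is a triple $(R,A,u)$, where $R$ and $A$ are edge-disjoint subgraphs of $H^\circ$ such that:
\begin{itemize}
\item[(A1)] $R$ is $2$-edge-connected and contains a branch vertex;
\item[(A2)] $A$ is connected and $u\in V(A)$ is a branch vertex;
\item[(A3)] $A$ contains every edge of $H^\circ$ with an end in $V(A)\setminus V(R)$, except possibly one edge, whose only end in this set is $u$.
\end{itemize}
Let $E_A$ consist of the edges of $A$ and the pendant edges at vertices of $V(A)\setminus V(R)$. A set $F\subseteq E_A$ is \defin{admissible} if:
\begin{itemize}
\item[(B1)] $F$ is empty, or $F$ is connected and has an edge incident with $u$;
\item[(B2)] there is a $2$-edge-connected graph $J$ with $R\subseteq J\subseteq R\cup A$ such that $E(J)\cap F=\emptyset$ and each edge of $E_A\setminus F$ has an end in $J$.
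\end{itemize}
We call such a $J$ a \defin{witness} for $F$.

\begin{theorem}\label{arm}
Every arm has a sequence $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=E_A$ of admissible sets with $|F_i|\le 2i$ for all $i$.
\end{theorem}

A \defin{$k$-fork} of a multigraph $M$ consists of an edge $e=u_1u_2$ and subgraphs $R,A_1,A_2$ such that:
\begin{itemize}
\item[(C1)] $E(M)$ is the disjoint union of $\{e\}$, $E(R)$, $E(A_1)$ and $E(A_2)$;
\item[(C2)] $R$ is $2$-edge-connected and $V(A_1)\cap V(A_2)\subseteq V(R)$;
\item[(C3)] each $A_i$ is connected, contains $u_i$ and has at least $k$ edges.
\end{itemize}

\begin{theorem}\label{fork}
Every $3$-edge-connected multigraph of diameter at least $41k$ has a $k$-fork.
\end{theorem}

A fork yields two arms that can be used independently. Each arm offers at least half of the possible sizes, so two of these sizes add up to the required number. This plan, with its final pigeonhole step in the manner of Schnirelmann, is due to Tao \cite{Tao}. The use of a maximal subgraph to find a cut with at most four edges in the proof of Theorem \ref{fork} is also adapted from \cite{Tao}.

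In a cubic graph, the bound on the sizes follows from an identity between the size of a set and the size of its boundary. That identity is lost for higher degrees, where the edges have to be removed in a suitable order. We replace it by a weighted cover of the $2$-edge-cuts, and we control the cover at vertices of large degree by a lemma in the spirit of Mader's splitting theorem \cite{Mader}. Theorems \ref{main}, \ref{arm} and \ref{fork} are proved in Section \ref{sec-proofs}.

\section{Preliminaries}

We use Menger's theorem and the standard inequalities
\begin{align}
d(X\cap Y)+d(X\cup Y)&\le d(X)+d(Y),\label{sub}\\
d(X\setminus Y)+d(Y\setminus X)&\le d(X)+d(Y).\label{posi}
\end{align}

\begin{lemma}\label{basic}
Every edge of $H$ is incident with a branch vertex. If $\emptyset\ne X\subsetneq V(H^\circ)$ and $d_{H^\circ}(X)\le2$, then $d_{H^\circ}(X)=2$, and one of $X$ and $V(H^\circ)\setminus X$ is a single vertex of degree $2$ in $H$.
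\end{lemma}
\begin{proof}
If both ends of an edge $xy$ had degree at most $2$, then $d_H(\{x,y\})\le2$ and $H-\{x,y\}$ would have an edge, which is impossible.

For the second statement, put each leaf on the same side as its neighbor. This does not change the cut, so one of the two enlarged sides spans no edge of $H$. That side received no leaf, and each of its vertices is incident with at least two edges, all in the cut. The statement follows.
\end{proof}

Thus $H^\circ$ is a subdivision of a loopless multigraph $M$ on the branch vertices, each edge being subdivided at most once. We call $M$ the \defin{core} of $H$. By Lemma \ref{basic}, it is $3$-edge-connected.

\begin{lemma}\label{dominate}
Let $F\subseteq E(H)$ with $|E(H)\setminus F|\ge3$. Suppose that $H$ has a $2$-edge-connected subgraph $J$ such that $E(J)\cap F=\emptyset$ and each edge outside $F$ has an end in $J$. Then $L(H)-F$ is $2$-connected.
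\end{lemma}
\begin{proof}
For each edge $f\notin F$, the graph $J-f$ is connected and contains an end of every edge outside $F$. So $E(H)\setminus(F\cup\{f\})$ is connected.
\end{proof}

\begin{lemma}\label{degree}
Suppose that $|E(H)|\ge k+3$ and $H$ has a vertex $h$ of degree at least $3k$. Then there is a set $F$ of $k$ edges at $h$ such that $L(H)-F$ is $2$-connected.
\end{lemma}
\begin{proof}
Let $S$ be a maximal set of edges of the core $M$ at $h$ such that $M-S$ is $2$-edge-connected. Consider the maximal sets $X\subseteq V(M)\setminus\{h\}$ with $d_{M-S}(X)=2$. They are pairwise disjoint by \eqref{sub}. Each contains an end of an edge of $S$, so there are at most $|S|$ of them. By the maximality of $S$, every edge of $M-S$ at $h$ enters one of them. Hence $\deg_M(h)\le3|S|$.

It follows that at least $k$ edges of $H$ at $h$ are pendant or lie on members of $S$. Let $F$ consist of $k$ of these, and apply Lemma \ref{dominate} to the subgraph of $H^\circ$ corresponding to $M-S$.
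\end{proof}

\section{Lemmas}

For the next two lemmas, let $J$ be a $2$-edge-connected graph with a $2$-edge-connected subgraph $R$, and write $d=d_J$. A vertex of $J$ is a \defin{node} if it lies in $R$ or has degree at least $3$ in $J$; otherwise it is \defin{flat}. A \defin{link} is a nontrivial path of $J-E(R)$ between two nodes, or a cycle of $J-E(R)$ from a node to itself, whose inner vertices are flat. The links partition $E(J)\setminus E(R)$. For a link $P$, we obtain $J-P$ by deleting its edges and inner vertices.

A \defin{fragment} is a set $X\subseteq V(J)\setminus V(R)$ with $|X|\ge2$ and $d(X)=2$. Each fragment induces a connected graph. We define a \defin{piece} $K$ of $J$ and its \defin{free} links as follows.
\begin{itemize}
\item If some fragment contains a node, a piece is an inclusion-minimal such fragment $K$. We call it \defin{proper}, and its free links are the links with all their vertices in $K$.
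\item Otherwise, the only piece is $K=V(J)\setminus V(R)$, and all links are free.
\end{itemize}
In both cases:
\begin{equation}\label{piece}
\text{if $X\subseteq K$ contains a node and $d(X)\le2$, then $K$ is proper and $X=K$.}
\end{equation}
In particular, no flat vertex of a proper piece $K$ is incident with an edge of $\delta(K)$, since that vertex could be removed from $K$. So every flat vertex of $K$, and every edge with both ends in $K$, lies on a free link.

The next lemma is a version for edges of the familiar arguments on removable paths; compare \cite{K00,Tao}.

\begin{lemma}\label{free}
If $P$ is a free link of a piece $K$, then $J-P$ is $2$-edge-connected.
\end{lemma}
\begin{proof}
Otherwise there is a nonempty $X\subseteq V(J-P)\setminus V(R)$ with $d_{J-P}(X)\le1$. As $J$ is $2$-edge-connected, $X$ contains one end of $P$ but not the other, and $d(X)=2$. So $X$ is a fragment containing a node, and $K$ is proper. By \eqref{sub}, $d(X\cap K)\le2$. Since $X\cap K$ contains only one end of $P$, this contradicts \eqref{piece}.
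\end{proof}

A \defin{token} is either a vertex of $J$, which has weight $2$, or an edge of $J$ with two flat ends, which has weight $1$. A set $T$ of tokens \defin{covers} a fragment $X$ if $X$ contains a vertex of $T$ or both ends of an edge of $T$. It is a \defin{cover} of $J$ if it covers all fragments. We write $w(T)$ for its total weight. A fragment of $J-P$ containing neither end of $P$ is a fragment of $J$. Therefore:
\begin{equation}\label{update}
\begin{minipage}{0.85\textwidth}
if $T$ is a cover of $J$ and $P$ is a free link, then the tokens of $T$ that lie in $J-P$, together with the ends of $P$, form a cover of $J-P$.
\end{minipage}
\end{equation}
When $P$ is a single edge, we shall need to do better than this.

\begin{lemma}\label{pass}
Let $T$ be a cover of $J$ and let $K$ be a piece. Let $h\in T$ be a node incident with a free link, and suppose that every free link at $h$ is a single edge. Then there is a free edge $f=hv$ such that, for $T'=(T\setminus\{h\})\cup\{v\}$, one of the following holds:
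\begin{enumerate}
\item[(a)] $T'$ is a cover of $J-f$;
\item[(b)] $h$ has a flat neighbor $z$ in $J$, and $T'\cup\{hz\}$ is a cover of $J-f$;
\item[(c)] $\deg_J(h)=4$ and all neighbors of $h$ in $J$ are nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h\in V(R)$, then $h$ lies in no fragment, and (a) follows from \eqref{update}. So assume that $h\in K$. Note that each neighbor of $h$ in $K$ is a node, joined to $h$ by a free edge. Let
\[
\B=\{X\subseteq K:\ h\in X,\ |X|\ge2,\ d(X)=3\}.
\]
If $\deg_J(h)\ge4$, each $X\in\B$ contains a neighbor of $h$. If $\deg_J(h)=3$ and $X\in\B$ contains exactly $c$ neighbors of $h$, then $d(X\setminus\{h\})=2c$. Here $c\neq0$ since $J$ is connected, and $c\ne1$ by \eqref{piece}. So $X$ contains at least two of the three neighbors of $h$.

Suppose that $X_1$ and $X_2$ are distinct minimal members of $\B$. Then $X_1\cap X_2\notin\B$, and if $\deg_J(h)=3$, this intersection contains a neighbor of $h$. Using \eqref{piece}, we conclude that $d(X_1\cap X_2)\ge4$. By \eqref{sub} and \eqref{piece}, $K$ is proper and
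\[
X_1\cup X_2=K,\qquad d(X_1\cap X_2)=4.
\]
Each set $K\setminus X_i$ is incident with an edge of $\delta(K)$, for otherwise $d(K\setminus X_i)=1$. As these sets are disjoint for distinct minimal members and $d(K)=2$, the family $\B$ has at most two minimal members. If it has two, then no edge of $\delta(K)$ is incident with $h$.

We look for a free edge $f=hv$ such that $v$ belongs to every member of $\B$. By the above, one exists if $\B$ has at most one minimal member, if $\deg_J(h)=3$, or if $\deg_J(h)\ge5$. In the remaining case, $h$ has degree $4$ and all its neighbors are in $K$, so (c) holds. Hence we may assume that $f$ exists.

Suppose that $T'$ does not cover some fragment $X$ of $J-f$. Then $v\notin X$ and, by \eqref{update}, $h\in X$. So $d(X)=3$. Since $X\notin\B$, we have $X\not\subseteq K$, and thus $K$ is proper and $v\in K$. By \eqref{piece}, $d(K\setminus X)\ge3$, so \eqref{posi} gives $d(X\setminus K)=2$. As $X\setminus K$ contains no token of $T$, it is a single flat vertex $z$.

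By \eqref{sub} and \eqref{piece}, $d(X\cap K)=3$. But $X\cap K\notin\B$, so $X\cap K=\{h\}$ and $\deg_J(h)=3$. Now $X=\{h,z\}$, and $d(X)=3$ implies that $hz$ is an edge. It is the only edge of $\delta(K)$ at $h$, since otherwise $d(K\setminus\{h\})=1$. Therefore $X$ is the only fragment of $J-f$ that $T'$ does not cover. Both $h$ and $z$ are flat in $J-f$, and (b) holds.
\end{proof}

For the last two lemmas, $M$ is any $3$-edge-connected multigraph. If $R$ is a subgraph of a multigraph $N$, an \defin{$R$-bridge} of $N$ is either an edge outside $R$ with both ends in $R$, or a component of $N-V(R)$ together with the edges joining it to $R$ and their ends.

\begin{lemma}\label{bridge}
Let $R$ be a $2$-edge-connected subgraph of $M$, let $Q$ be a path of $M-E(R)$, and let $e\in E(Q)$. Suppose that the components $Q_1,Q_2$ of $Q-e$ have at least $k$ edges each, and that no $R$-bridge of $M-e$ has edges in both. Then $M$ has a $k$-fork.
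\end{lemma}
\begin{proof}
Let $A_i$ be the union of the $R$-bridges of $M-e$ that have an edge in $Q_i$. Then $A_i$ is connected and contains $Q_i$, and $V(A_1)\cap V(A_2)\subseteq V(R)$. Let $R^+$ be the union of $R$ and the other $R$-bridges of $M-e$. Every edge of $M$ with an end in $V(R^+)\setminus V(R)$ lies in $R^+$. So a cut of $R^+$ either splits $V(R)$ or is a cut of $M$. Hence $R^+$ is $2$-edge-connected, and $e,R^+,A_1,A_2$ form a $k$-fork.
\end{proof}

\begin{lemma}\label{cut}
Let $\{X_1,X_2\}$ be a partition of $V(M)$. For $i=1,2$, let $C_i$ be a connected subgraph of $M[X_i]$ at distance at least $k$, in $M$, from the ends in $X_i$ of the edges of $\delta_M(X_1)$. If there are $d_M(X_1)$ edge-disjoint paths from $C_1$ to $C_2$, then $M$ has a $k$-fork.
\end{lemma}
\begin{proof}
We may assume that the paths meet $C_1\cup C_2$ only at their ends. Each uses exactly one edge of the cut. Let $Q$ be one of them and let $e$ be its edge in the cut. There are at least two other paths. Let $R$ be their union together with, for $i=1,2$, a minimal tree in $C_i$ containing their ends in $C_i$. Then $R$ is $2$-edge-connected and contains every edge of the cut except $e$. So each $R$-bridge of $M-e$ lies on one side of the cut, and Lemma \ref{bridge} applies.
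\end{proof}

\section{Proofs of the Theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{arm}]
We build the sequence in rounds. Given its current last term $F_m$, call a vertex \defin{reached} if it equals $u$ or is incident with an edge of $F_m$, and call an edge reached if one of its ends is. Adding to $F_m$ a connected set that contains a reached edge preserves (B1).

Between rounds, we have admissible sets $F_0\subsetneq\dots\subsetneq F_m$ with $|F_i|\le2i$, a $2$-edge-connected graph $J$ with $R\subseteq J\subseteq R\cup A$, and a cover $T$ of $J$, such that:
\begin{enumerate}
\item[(i)] $F_m$ consists of the edges of $E_A$ that are neither in $J$ nor pendant at a vertex of $J$;
\item[(ii)] every token of $T$ is reached;
\item[(iii)] $|F_m|+w(T)\le2m+2$.
\end{enumerate}

We start with $m=0$, $J=R\cup A$ and $T=\{u\}$. To justify this, let $\emptyset\ne X\subseteq V(A)\setminus V(R)$ and use (A1)--(A3) and Lemma \ref{basic}. If $u\in X$, then $d_J(X)\ge d_{H^\circ}(X)-1\ge2$. If $u\notin X$, then $d_J(X)=d_{H^\circ}(X)\ge2$, with equality only if $|X|=1$. So $J$ is $2$-edge-connected and $T$ is a cover.

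If $J=R$, then $F_m=E_A$ and we stop. Otherwise we perform a round that deletes one or two links from $J$. Each is free when it is deleted, so $J$ stays $2$-edge-connected by Lemma \ref{free}. Properties (i) and (ii) will be clear from the construction. A step that adds one edge always preserves the inequality $|F_i|\le2i$.

We first dispose of pendant edges. A flat vertex $z$ incident with a pendant edge is reached. Otherwise, by (A3) and (i), all edges of $H^\circ$ at $z$ would lie in $J$, so $z$ would be a branch vertex with $d_{H^\circ}(\{z\})=2$, contrary to Lemma \ref{basic}. Whenever we are about to delete a link, we first add the pendant edges at its inner vertices, one per step. These sets have witness $J$, and (iii) is preserved. We do not mention these preliminary steps again.

Choose a piece $K$ of $J$. We consider two cases.

\smallskip
\emph{Case 1: some free link $P$ has a token of $T$ in its interior}, that is, an inner vertex or an edge between inner vertices. Let $P$ have $q\ge1$ inner vertices. We replace $J$ by $J-P$ and update $T$ as in \eqref{update}. Each of the new sets below has witness $J-P$.

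If $q=1$, add the two edges of $P$, one per step. The cover loses weight $2$ and gains at most $4$. So the left side of (iii) grows by at most $4$ in two steps.

If $q\ge2$, each of the $q-1$ pairs of consecutive inner vertices is a fragment. Hence the tokens in the interior of $P$ have total weight at least $q-1$. Add the $q-1$ edges between inner vertices in a single step. By (ii) this preserves (B1), and by (iii),
\[
|F_{m+1}|=|F_m|+q-1\le|F_m|+w(T)\le2(m+1).
\]
Then add the other two edges of $P$, one per step. In these three steps, the left side of (iii) grows by at most $(q+1)-(q-1)+4=6$.

\smallskip
\emph{Case 2: no free link has a token of $T$ in its interior.} Then every free link has at most two edges. If $K$ is proper, it contains a token, which must be a node $h$. Since $d_J(K)=2$, this node is incident with a free link.

If $K$ is not proper, then no fragment contains a node and no two flat vertices are adjacent. So $J$ has no fragment. Take a shortest path in $A$ from $u$ to a vertex $h$ incident with an edge of $E(J)\setminus E(R)$. Its edges lie in $F_m$, so $h$ is reached. Replace $T$ by $\{h\}$; then (iii) holds because $|F_m|\le2m$. If $h$ is flat, proceed as in Case 1.

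Thus we may assume that $h\in T$ is a node incident with a free link. Suppose that some free link $P=hzv$ has two edges. Add $hz$ and then $zv$, replace $J$ by $J-P$, which is a witness for both sets, and add $v$ to $T$. We get a cover by \eqref{update}, and the left side of (iii) grows by at most $4$ in two steps.

Otherwise, take the edge $f=hv$ given by Lemma \ref{pass}. If (a) or (b) holds, add $f$, replace $J$ by $J-f$, and use the cover given there. The left side of (iii) grows by at most $2$ in one step.

It remains to treat the case where (c) holds and (a) does not. By \eqref{update}, $T_1=T\cup\{v\}$ is a cover of $J_1=J-f$. Since (a) fails, $J_1$ has a fragment $X$ in which $h$ is the only token of $T_1$. In $J_1$, the vertex $h$ has degree $3$, and all its neighbors are nodes, because $J$ is simple and $v$ is no longer among them. In particular, $X$ contains a proper piece $K_1$ of $J_1$. As $T_1$ covers $K_1$, we have $h\in K_1$.

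Apply Lemma \ref{pass} to $J_1,T_1,K_1$ and $h$. Outcomes (b) and (c) are impossible. So there is a free edge $f_1=hv_1$ such that $(T\setminus\{h\})\cup\{v,v_1\}$ is a cover of $J_1-f_1$. Add $f$ and then $f_1$, with witnesses $J_1$ and $J_1-f_1$, and continue with the latter graph and this cover. The left side of (iii) grows by at most $4$ in two steps. This completes the round, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fork}]
Suppose that $M$ has no $k$-fork, and let $s,t$ be at distance at least $41k$. Among the $2$-edge-connected subgraphs $R$ containing $s$ and $t$ such that $M-E(R)$ has an $s$--$t$ path, choose one with the most edges. There is such a subgraph: take the union of two of three edge-disjoint $s$--$t$ paths.

Let $Q=q_0\dots q_\ell$ be an $s$--$t$ path of $M-E(R)$ with as few vertices in $R$ as possible. These vertices divide $Q$ into segments, each contained in an $R$-bridge of $M$. Distinct segments lie in distinct bridges. Otherwise we could shortcut $Q$ through a bridge, from the start of its first segment there to the end of its last, and lose a vertex of $R$.

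Let $e$ be an edge of $Q^*=q_k\dots q_{\ell-k}$. By Lemma \ref{bridge}, some $R$-bridge of $M-e$ has edges of $Q$ on both sides of $e$. These edges lie in a common segment. It follows that the ends of $e$ lie in one component of $M-e-V(R)$, so $e$ is on a cycle of $M-V(R)$. Therefore $Q^*$ is contained in a maximal $2$-edge-connected subgraph of $M-V(R)$. Let $U$ be its vertex set.

\smallskip
\emph{We claim that $d_M(U)\le4$.} Let $D$ be the component of $M-V(R)$ containing $U$. Each component of $D-U$ is joined to $U$ by exactly one edge, and hence also has a neighbor in $R$. Since $Q$ meets $D$ in only one segment, it meets $U$ in a single subpath, with ends $a$ and $b$, say, and it uses exactly two edges of $\delta_M(U)$. Each other edge of $\delta_M(U)$ leads to $R$ or to its own component of $D-U$, which is disjoint from $Q$. So these other edges begin internally disjoint paths from $U$ to $R$ that have no edge in $Q$.

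Suppose that there are three such paths. Let $P_1,P_2$ be edge-disjoint $a$--$b$ paths in $M[U]$. Join the first vertex of each of the three paths to $P_1\cup P_2$ by a shortest path in $M[U]$. Two of these connections end on the same $P_i$, say on $P_1$. So two of the three first vertices are joined by a path, possibly trivial, in $M[U]-E(P_2)$. Add this path and the two corresponding paths to $R$. The result is a larger $2$-edge-connected graph. It has no edge on the $s$--$t$ path obtained from $Q$ by using $P_2$ between $a$ and $b$. This contradicts the choice of $R$ and proves the claim.

\smallskip
Define the \defin{level} of a vertex as its distance from $s$. Both $Q^*$, which lies in $U$, and any $s$--$t$ path in $R$, which avoids $U$, pass through all levels from $k$ to $40k$. Discard the levels that differ by less than $k$ from the level of an end in $U$ of an edge of $\delta_M(U)$. More than $31k$ of the levels from $k$ to $40k$ remain, in at most five intervals. Hence $Q^*$ has a subpath $C_1$ that passes through at least $6k$ levels and is at distance at least $k$ from those ends. In the same way, we obtain a path $C_2$ outside $U$ that passes through at least $6k$ levels and is at distance at least $k$ from the other ends of the edges of $\delta_M(U)$.

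By Lemma \ref{cut}, there are fewer than $d_M(U)\le4$ edge-disjoint paths from $C_1$ to $C_2$. So some cut with three edges has sides $X_1\supseteq V(C_1)$ and $X_2\supseteq V(C_2)$. At most $6k-3$ levels differ by less than $k$ from the level of an end of these edges in $X_i$. Thus $C_i$ has a vertex $c_i$ at distance at least $k$ from those ends. There are three edge-disjoint $c_1$--$c_2$ paths, and Lemma \ref{cut} gives a $k$-fork, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $k=1$ is trivial, so let $k\ge2$, and write the given graph as $L(H)$. We need a connected set $F$ of $k$ edges such that $L(H)-F$ is $2$-connected. By Lemma \ref{degree}, we may assume that $H$ has maximum degree less than $3k$. If the core $M$ had diameter less than $41k$, it would have fewer than $(3k)^{41k}$ vertices, and Lemma \ref{basic} would give $|E(H)|<(3k)^{41k+1}$. So, by Theorem \ref{fork}, $M$ has a $k$-fork $e=u_1u_2,R,A_1,A_2$.

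Regard $R,A_1,A_2$ as subgraphs of $H^\circ$, and let $Z$ be the set of one or two edges of $H$ corresponding to $e$. Then $(R,A_1,u_1)$ and $(R,A_2,u_2)$ are arms. The sets $E_{A_1}$, $E_{A_2}$ and $Z$ are pairwise disjoint, and every other edge of $H$ has an end in $R$.

Let $S_i$ be the set of sizes of the admissible sets of the $i$-th arm. As $|E_{A_i}|\ge k$, Theorem \ref{arm} gives
\begin{equation}\label{half}
|S_i\cap[0,j]|\ge\lfloor j/2\rfloor+1\qquad\text{for }0\le j\le k.
\end{equation}
Put $t=k-|Z|$, so that $0\le t\le k-1$.

Suppose first that the first arm has an admissible set of size $t+1$, with witness $J_1$. Obtain $F$ from it by adding, if $|Z|=2$, the edge of $Z$ at $u_1$. Then $F$ is connected and $|F|=k$. The graph $R\cup A_2$ is $2$-edge-connected, as shown in the proof of Theorem \ref{arm}. So Lemma \ref{dominate} applies with $J=J_1\cup A_2$.

Now suppose that $t+1\notin S_1$. By \eqref{half},
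\[
|S_1\cap[0,t]|+|S_2\cap[0,t]|\ge\left\lfloor\frac{t+1}2\right\rfloor+\left\lfloor\frac t2\right\rfloor+2=t+2.
\]
So $S_1$ and $t-S_2$ have a common element in $\{0,\dots,t\}$. This gives admissible sets $F'$ and $F''$ of the two arms with $|F'|+|F''|=t$. Let $J_1,J_2$ be their witnesses. The set $F=F'\cup Z\cup F''$ is connected and has $k$ edges, and Lemma \ref{dominate} applies with $J=J_1\cup J_2$.
\end{proof}

\section{Sharpness}

Neither connectivity in Theorem \ref{main} can be improved. Cycles are $2$-connected line graphs from which no nonempty set of vertices can be deleted while keeping $2$-connectivity. Replacing every vertex of a $3$-connected cubic graph by a triangle gives a $3$-connected cubic line graph, and no proper induced subgraph of it is $3$-connected. We do not claim that the threshold $(3k)^{42k}$ is close to optimal.

The factor $2$ in Theorem \ref{arm} is best possible. For $r\ge1$, take disjoint paths $u_1\dots u_r$ and $P=v_1z_1v_2z_2\dots z_rv_{r+1}$, and add the edges $u_1v_1,\dots,u_rv_r$ and $u_rv_{r+1}$. Obtain $H$ by joining $u_1,v_1,v_{r+1}$, by one edge each, to three distinct vertices of a new copy $R$ of $K_4$. With the $z_i$ suppressed, this graph arises from $K_5$ minus an edge by repeatedly replacing a vertex of degree $3$ by a triangle. So $H$ is essentially $3$-edge-connected. Let $A$ be formed by all edges outside $R$ except the one from $u_1$ to $R$. Then $(R,A,u_1)$ is an arm with $|E_A|=4r+2$.

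Let $F$ be admissible, with witness $J$. If $J=R$, then $|F|\ge4r$. Otherwise, $J$ contains both edges of $A$ incident with $R$, and $J-V(R)$ contains a $v_1$--$v_{r+1}$ path. In this case $F$ has no edge of $P$. Indeed, if it had one, then for some $i$ it would contain a path $u_1\dots u_iv_j$ followed by an edge of $P$. Each of $u_1,\dots,u_i,v_j$ would then have at most one edge in $A-F$, and so would lie outside $J$. But these vertices meet every $v_1$--$v_{r+1}$ path of $A$. Hence $|F|\le2r$.

So no admissible set has size strictly between $2r$ and $4r$. In every increasing sequence of admissible sets from $\emptyset$ to $E_A$, some term $F_i$ with $i\le2r+1$ therefore satisfies $|F_i|\ge4r$.

\end{document}
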